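\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\DS}{\textsc{Dominating Set}}
\newcommand{\IS}{\textsc{Independent Set}}
\newcommand{\GT}{\textsc{Grid Tiling}}
\DeclareMathOperator{\dist}{dist}

\title{Domination and Independence in Hyperbolic Uniform Ball Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study intersection graphs of $n$ balls of radius $r$ in hyperbolic space $\Hyp^d$. Bl\"asius et al.\ (SoCG 2025) showed that in the plane \IS{} becomes easier as $r$ grows, and is polynomial for $r\in\Omega(\log n)$. We show that this speed-up disappears both for covering and in higher dimensions. All our running times are tight under the Exponential Time Hypothesis.

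First, we prove that \DS{} in the plane has complexity $n^{\Theta(\log n)}$ for \emph{every} radius $r\ge1$. The algorithm rests on an isoperimetric inequality for minimum dominating sets, and the lower bound on a tiling by long, thin right-angled octagons. Second, for $d\ge3$ a large radius makes \DS{} \emph{harder}: the problem is subexponential for constant $r$, but needs $2^{\Omega(n)}$ time for $r\ge2\log n$. Third, a new separator theorem shows that \IS{} has complexity $2^{\Theta(n^{1-1/(d-1)})}$ for all $d\ge3$ and $r\ge1$. Finally, we give a $(1-\eps)$-approximation for \IS{} in the plane with running time $n^{\Oh(1+\frac1r\log\frac1\eps)}$, independent of the ply, and we rule out an efficient approximation scheme.
\end{abstract}

\section{Introduction}

Place $n$ balls of the same radius $r$ in $d$-dimensional hyperbolic space and join two of them whenever they intersect. The result is a \emph{hyperbolic uniform ball graph}, or a \emph{hyperbolic uniform disk graph} if $d=2$. These graphs are the worst-case counterpart of hyperbolic random graphs, a model of complex networks in which $r$ is about $\log n$~\cite{Krioukov}. Hyperbolic space cannot be rescaled, so the graph class depends on the radius $r=r(n)$, and so may the complexity of a problem.

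The case of constant $r$ is well understood. Kisfaludi-Bak~\cite{KB} showed that these graphs behave like Euclidean unit ball graphs of one dimension less. Many problems, among them \IS{} and \DS, can be solved in $2^{\Oh(n^{1-1/(d-1)})}$ time for $d\ge3$ and in $n^{\Oh(\log n)}$ time for $d=2$. Under the Exponential Time Hypothesis (ETH), the first bound is optimal, and the second is optimal for \IS.

Growing radii were studied by Bl\"asius, von der Heydt, Kisfaludi-Bak, Wilhelm, and van Wordragen~\cite{BHKWW}. They proved that the Delaunay complex of an independent set of size $k$ has only $\Oh(1+\frac1r\log k)$ layers, and derived an $n^{\Oh(1+\frac1r\log k)}$ algorithm for \IS{} in the plane. This is polynomial in the \emph{firmly hyperbolic} regime $r\in\Omega(\log n)$, although such graphs can have unbounded treewidth even with bounded clique number~\cite{BDHM}. The result suggests that a larger radius makes the graphs simpler. However, it concerns one problem in one dimension. Its authors ask what happens for other problems, whether \IS{} is also polynomial in $\Hyp^d$ for $r\ge c_d\log n$, and which approximation schemes exist without a bound on the ply. We address the question behind all three.

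\begin{center}
\fbox{Does a large radius help beyond packing, and beyond the plane?}
\end{center}

The natural test case is \DS. An independent set uses at most one vertex per clique, so separators made of few cliques suffice to compute it. For domination, the known algorithms~\cite{BBKMZ,KB} also need every neighborhood to be covered by few cliques, and this fails for large $r$. A minimum dominating set can then have many vertices arbitrarily close to each other, so the arguments of~\cite{BHKWW} for well-separated points do not apply either. To our knowledge, the best published bound for arbitrary $r$ is the $n^{\Oh(\sqrt k)}$ algorithm of Marx and Pilipczuk~\cite{MP} for covering points by $k$ Euclidean disks.

\paragraph*{Our contribution.}
Table~\ref{tab} summarizes the exact running times. As in~\cite{BHKWW}, graphs are given by the coordinates of the centers. Our first result is a quasi-polynomial algorithm for \DS{} that works for all large radii.

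\begin{table}[t]
\centering
\begin{tabular}{l|ccc}
 & $d=2$, $r\ge1$ & $d\ge3$, $r\in\Theta(1)$ & $d\ge3$, $r\ge2\log n$\\\hline
\IS & $n^{\Oh(1+\frac1r\log n)}$ \cite{BHKWW} & $2^{\Theta(n^{1-1/(d-1)})}$ \cite{KB} & $2^{\Theta(n^{1-1/(d-1)})}$ (Thm.~\ref{thm:sep})\\
\DS & $n^{\Theta(\log n)}$ (Thms.~\ref{thm:alg}, \ref{thm:lower}) & $2^{\Theta(n^{1-1/(d-1)})}$ \cite{KB} & $2^{\Theta(n)}$ (Thm.~\ref{thm:three})
\end{tabular}
\caption{Complexity in hyperbolic uniform ball graphs. Lower bounds assume ETH.}\label{tab}
\end{table}

\begin{theorem}\label{thm:alg}
Given a hyperbolic uniform disk graph with radius $r\ge1$ and an integer $k\ge1$, one can decide in $n^{\Oh(1+\log k)}$ time whether it has a dominating set of size at most $k$.
\end{theorem}

Unlike for \IS, the exponent does not decrease with $r$. Our second result shows that it cannot. In particular, \DS{} is not polynomial in the firmly hyperbolic regime.

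\begin{theorem}\label{thm:lower}
For every radius $r=r(n)\ge1$, \DS{} in hyperbolic uniform disk graphs with radius $r$ is $\mathrm{W}[1]$-hard. Under ETH it has no $n^{o(\log n)}$ algorithm, and no $f(k)\,n^{o(\log k)}$ algorithm for any computable $f$.
\end{theorem}

In higher dimensions the effect of the radius is reversed. The subexponential algorithm for constant $r$ gives way to a fully exponential lower bound.

\begin{theorem}\label{thm:three}
Let $d\ge3$ and $r=r(n)\ge2\log n$. Under ETH, \DS{} in uniform ball graphs of radius $r$ in $\Hyp^d$ has no $2^{o(n)}$ algorithm.
\end{theorem}

For \IS{} in higher dimensions, the radius turns out to be irrelevant. The upper bound even allows different radii. It extends the separator of~\cite{KB} from constant to arbitrarily large balls.

\begin{theorem}\label{thm:sep}
Fix $d\ge3$. For an intersection graph of $n$ balls of radii at least $1$ in $\Hyp^d$, one can find in polynomial time cliques $C_1,\dots,C_s$ with $\sum_i\log(|C_i|+1)\in\Oh(n^{1-1/(d-1)})$ whose removal leaves components with at most $\frac d{d+1}n$ vertices. Hence \IS{} can be solved in $2^{\Oh(n^{1-1/(d-1)})}$ time. Under ETH this is optimal for every uniform radius $r=r(n)\ge1$.
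\end{theorem}

So the question of~\cite{BHKWW} about $\Hyp^d$ has a negative answer. Finally, the approximation scheme of~\cite{BHKWW} has a running time that depends on the \emph{ply}, the largest number of disks sharing a point. We remove this dependence and show that the price for doing so is unavoidable.

\begin{theorem}\label{thm:approx}
For $\eps\in(0,1)$, a $(1-\eps)$-approximate maximum independent set of a hyperbolic uniform disk graph with radius $r\ge1$ can be found in $n^{\Oh(1+\frac1r\log\frac1\eps)}$ time. For radii in $[1,2]$ and computable $f$, there is no $f(\eps)\,n^{\Oh(1)}$ scheme unless $\mathrm{FPT}=\mathrm{W}[1]$, and no $f(\eps)\,n^{o(\log(1/\eps))}$ scheme under ETH.
\end{theorem}

\paragraph*{Outline.}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:overview} explains the main ideas and their origins. Sections~\ref{sec:alg}--\ref{sec:approx} prove the five theorems in order. Section~\ref{sec:conclusion} lists what remains open.

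\section{Preliminaries}\label{sec:prelim}

Logarithms are natural, $[N]=\{1,\dots,N\}$, and the dimension $d$ is a constant.

\paragraph*{Graphs.}
We identify the vertices $V$ of a uniform ball graph $G$ with the centers of the balls and write $R=2r$. Two vertices are adjacent if their distance is at most $R$. For $X\subseteq V$, the set $N[X]$ consists of $X$ and its neighbors, and $X$ is \emph{dominating} if $N[X]=V$.

Our algorithms use exact real arithmetic. Our reductions decide every adjacency with some slack, so their coordinates can be rounded to a number of bits polynomial in $n$ and $r$. In lower bounds we therefore assume that $r(n)$ is polynomially bounded and computable in polynomial time.

\paragraph*{Grid tiling.}
An instance of \GT{} consists of integers $g,N\ge2$ and non-empty sets $S_{i,j}\subseteq[N]^2$ for $i,j\in[g]$. The task is to choose pairs $(x_{i,j},y_{i,j})\in S_{i,j}$ such that $x_{i+1,j}\le x_{i,j}$ and $y_{i,j+1}\le y_{i,j}$ whenever these are defined. There is a polynomial-time reduction from finding a clique of size $g'$ to this problem with $g\in\Oh(g')$~\cite[Theorems 14.28 and 14.30]{Cygan}. (The inequalities there are reversed, which is equivalent.) Thus \GT{} is $\mathrm{W}[1]$-hard with respect to $g$, and ETH excludes $f(g)N^{o(g)}$ time.

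ETH also excludes $2^{o(g^2)}$ time on instances with $N\in2^{\Oh(g)}$. Indeed, splitting the $m$ vertices of a 3-coloring instance into $\lceil\sqrt m\rceil$ groups reduces it to finding a clique of size $\lceil\sqrt m\rceil$ among $2^{\Oh(\sqrt m)}$ partial colorings.

\paragraph*{Hyperbolic geometry.}
We use the following standard facts~\cite{Ratcliffe}. In the Beltrami--Klein model, hyperbolic lines and hyperplanes are Euclidean ones. Hence every finite point set has a \emph{centerpoint}, computable in polynomial time: each open side of each hyperplane through it contains at most a fraction $\frac d{d+1}$ of the points. A triangle has area less than $\pi$, a disk of radius $\rho$ has area at least $\pi\rho^2$, and a ball of radius $t$ has volume $\Oh(e^{(d-1)t})$. By the formula for the angle of parallelism, a convex set at distance $t>0$ from a point $o$ lies in a cone with apex $o$ and half-angle $\pi e^{-t}$.

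If $x$ and $y$ have distances $\rho$ and $\rho'$ from $o$ and subtend the angle $\theta$ at $o$, then
\begin{equation}\label{eq:cos}
\cosh\dist(x,y)=\cosh(\rho-\rho')+\sinh\rho\,\sinh\rho'\,(1-\cos\theta).
\end{equation}
For a tangent vector $v$ at $x$, let $x+v$ be the point reached by walking the distance $|v|$ in direction $v$. Suppose that $\dist(x,y)\ge1$, that $u$ is the unit vector at $x$ pointing to $y$, and that $u'$ is the unit vector at $y$ pointing to $x$. For short vectors $v,v'$,
\begin{equation}\label{eq:var}
\dist(x+v,y+v')=\dist(x,y)-\langle u,v\rangle-\langle u',v'\rangle+\Oh(|v|^2+|v'|^2).
\end{equation}

\section{Overview of our techniques}\label{sec:overview}

\subsection{Exact algorithm}
Following~\cite{MP,BHKWW}, we run a dynamic program along the unknown Voronoi diagram of the solution. The task is to show that this diagram has few layers. Its cells can be arbitrarily thin, so we cannot count them by area. We use optimality instead. If a union of cells has $b$ boundary sides, then $\Oh(b)$ vertices dominate everything inside it. A \emph{minimum} dominating set therefore has only $\Oh(b)$ cells there, and the layers shrink geometrically.

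\subsection{Lower bounds}
Thin cells are also the reason why a large radius does not help. For every $R\ge2$ there is a right-angled octagon with four long spikes whose tips have distance exactly $R$ from the center. Its area does not depend on $R$. Neither does the combinatorics of the tiling it generates, which contains a subdivided $g\times g$ grid on $2^{\Oh(g)}$ tiles. We place a cloud of candidate vertices at the center of each of these tiles, and vertices that test inequalities at the tips. Encoding numbers by small displacements is standard~\cite{Cygan}, and Kisfaludi-Bak~\cite{KB} used it on a hyperbolic tiling for \IS{} with constant radius. The new difficulty is that the tips of many tiles lie close together and form cliques. We deal with it by giving each tile two such cliques of its own.

In $\Hyp^3$, two perpendicular rows of balls can face each other so that every pair has a private contact point. De Berg and Kisfaludi-Bak~\cite{BK} used this kind of arrangement in $\mathbb R^3$, where their exponential lower bounds need weights or different radii. In hyperbolic space, the room behind the two rows makes both unnecessary.

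\subsection{Separators and approximation}
As in~\cite{KB}, we cut with a random hyperplane through a centerpoint. A ball of any size is seen from the centerpoint under an angle that depends only on the distance to its \emph{nearest} point. We therefore form cliques according to nearest points rather than centers. The same estimate drives a Lipton--Tarjan recursion~\cite{LT80} for the approximation scheme. We measure its progress by a greedy independent set instead of the number of vertices, which removes the ply.

\section{Exact algorithm for dominating set}\label{sec:alg}

Let $G$ be a hyperbolic uniform disk graph with radius $r\ge1$. We work in the Beltrami--Klein model. Fix a convex polygon $K\subset\Hyp^2$ with $\Oh(n)$ corners that contains $V$ in its interior, for instance the convex hull of tiny triangles around the vertices.

Let $D$ be a minimum dominating set, and call its elements \emph{sites}. No two sites coincide. The \emph{cell} $C(s)$ of a site $s$ is the set of points of $K$ for which $s$ is a nearest site. It is a convex polygon with $s$ in its interior. Since $D$ is dominating, $s$ dominates every vertex in $C(s)$.

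\subsection{Layers of the Voronoi diagram}

\begin{lemma}\label{lem:iso}
Let $T\subseteq D$ and $A=\bigcup_{s\in T}C(s)$. If the boundary of $A$ consists of $b$ sides of cells, then $|T|\le9b$.
\end{lemma}
\begin{proof}
Let $Z$ be a maximal independent set of $G[V\cap A]$. It dominates $V\cap A$, and $D\setminus T$ dominates $V\setminus A$. As $D$ is minimum, $|T|\le|Z|$. The points of $Z$ have pairwise distance more than $2r$. We count them in two groups.

First consider the points of $Z$ at distance more than $r/2$ from the boundary of $A$. The disks of radius $r/2$ around them are disjoint, lie in $A$, and have area at least $\pi/4$. The triangles spanned by a fixed point and the $b$ boundary sides cover $A$, so $A$ has area at most $\pi b$. Hence there are at most $4b$ such points.

Every other $z\in Z$ has a point $y_z$ on a boundary side $e$ with $\dist(z,y_z)\le r/2$. Let $e$ be a side of $C(s)$. Since $s$ is a nearest site of $y_z$ and some site dominates $z$, we have $\dist(y_z,s)\le r/2+2r$. So the points $y_z$ on $e$ span a segment of length at most $5r$. They have pairwise distance more than $2r-r=r$, so there are at most five of them. In total, $|Z|\le4b+5b$.
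\end{proof}

\emph{Layer $0$} consists of the cells that meet the boundary of $K$. \emph{Layer $j+1$} consists of the cells that are in no earlier layer and meet a cell of layer $j$.

\begin{lemma}\label{lem:layers}
There are $\Oh(1+\log|D|)$ layers.
\end{lemma}
\begin{proof}
Let $n_j$ be the number of cells in layers $j$ and higher. Apply Lemma~\ref{lem:iso} to the cells in layers $j+1$ and higher. Each boundary side of their union is shared by a cell of layer $j+1$ and a cell of layer $j$. Two convex cells share at most one side, and the graph of cells sharing a side is planar. Thus $b\le3(n_j-n_{j+2})$, and
\[
n_{j+2}\le n_{j+1}\le27\,(n_j-n_{j+2}).
\]
This gives $n_{j+2}\le\frac{27}{28}n_j$ for all $j\ge0$.
\end{proof}

\subsection{Solving dominating set}

Join each site to all vertices of the subdivision that lie on the boundary of its cell. Add a point $\infty$ outside $K$ and join it to all vertices of the subdivision on the boundary of $K$. The result is a triangulation $\mathcal T$ of the sphere.

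A site in layer $j$ has graph distance at most $2j+2$ from $\infty$ in $\mathcal T$. If $|D|\le k$, then by Lemma~\ref{lem:layers} a breadth-first search tree rooted at $\infty$ has depth at most $h$, for some $h\in\Oh(1+\log k)$ that depends only on $k$. As in~\cite{LT79}, the edges outside this tree form a spanning tree of the dual graph. We root it at a leaf, so that every face has at most two children.

For a face $f$, let $F_f$ consist of $f$ and its descendants. Unless $f$ is the root, $F_f$ is one side of a fundamental cycle, which has at most $2h+1$ vertices. Let $D_f$ be the set of sites with all incident faces in $F_f$. Let $X_f$ be the set of sites with some but not all incident faces in $F_f$. These lie on the cycle, so $|X_f|\le2h+1$. Treating faces as closed sets, define
\[
Q_f=\Big(V\cap\bigcup F_f\Big)\setminus N[X_f].
\]

\begin{lemma}\label{lem:rec}
Let $f_1,f_2$ be the children of $f$, where all sets of a missing child are empty. Let $Y_f=D_f\setminus(D_{f_1}\cup D_{f_2})$. Then $|Y_f|\le4h+3$ and $Q_f\subseteq Q_{f_1}\cup Q_{f_2}\cup N[Y_f]$.
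\end{lemma}
\begin{proof}
A site of $Y_f$ lies in $X_{f_1}\cup X_{f_2}$ or is the unique site incident to $f$. This gives the size bound.

Let $p\in Q_f\setminus(Q_{f_1}\cup Q_{f_2})$. If $p$ lies in the face $f$, then it is dominated by the site $s$ incident to $f$. Otherwise $p$ lies in a face of some $F_{f_i}$, and it is dominated by a site $s\in X_{f_i}$. In both cases $s$ has an incident face in $F_f$ and is in neither $D_{f_1}$ nor $D_{f_2}$. Moreover $s\notin X_f$, because $p\in Q_f$. Hence $s\in Y_f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Apart from $\infty$, every vertex of $\mathcal T$ is a point of $V$ or the intersection of two lines, each a bisector of two points of $V$ or the line of a side of $K$. These $\Oh(n^4)$ candidates do not depend on $D$. The set $Q_f$ is determined by a cycle through at most $2h+1$ candidates, a side of this cycle, and the set $X_f$. Enumerating all choices gives a family $\mathcal Q$ of $n^{\Oh(h)}$ subsets of $V$. We add $\emptyset$ and $V$. If $|D|\le k$, then $\mathcal Q$ contains every $Q_f$.

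Start with $c(\emptyset)=0$ and $c(Q)=\infty$ for all other $Q\in\mathcal Q$. Apply the following rule as long as possible: if $Q\subseteq Q_1\cup Q_2\cup N[Y]$ for some $Q,Q_1,Q_2\in\mathcal Q$ and $Y\subseteq V$ with $|Y|\le4h+3$, and $c(Q_1)+c(Q_2)+|Y|$ is at most $k$ and less than $c(Q)$, then lower $c(Q)$ to this value. We may assume $k\le n$. Each value drops at most $k+1$ times, so this takes $n^{\Oh(h)}$ time.

At all times, $Q$ can be dominated by $c(Q)$ vertices. Conversely, if $|D|\le k$, then Lemma~\ref{lem:rec} and induction give $c(Q_f)\le|D_f|$ at termination. For the root, $Q_f=V$ and $D_f=D$. So $c(V)\le k$ if and only if $G$ has a dominating set of size at most $k$.
\end{proof}

\section{Lower bound in the plane}\label{sec:lower}

\subsection{A tiling by thin octagons}

Suppose that $a,R>0$ satisfy $\tanh a\,\tanh R=\cos\frac\pi4$. Then there is a quadrilateral with three right angles and one angle $\frac\pi4$ whose sides at the acute corner have lengths $a$ and $R$~\cite[Theorem 2.3.1]{Buser}. Eight copies around the acute corner form a right-angled octagon that is symmetric under a quarter turn about its center. Its sides alternate between \emph{long} sides at distance $a$ from the center and \emph{short} sides at distance $R$. We use this octagon with $R=2r\ge2$, in which case $a<0.95$.

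The reflections in the sides generate a tiling of $\Hyp^2$ with four tiles at each corner~\cite[Section 7.1]{Ratcliffe}. Let $c_t$ be the center of the tile $t$. The Voronoi cell of $c_t$ among all centers is contained in $t$, because the sides of $t$ lie on bisectors. Since the Voronoi cells cover the plane, the cell equals $t$.

A \emph{wall} is a line containing a short side. By the right angles, a wall is a union of short sides. Let $\rho(x)$ be the distance from $x$ to the nearest center. A \emph{zone} is a connected component of $\{x:\rho(x)>a\}$.

\begin{lemma}\label{lem:zones}
Each zone meets only one wall. If $x$ and $y$ lie in different zones and $\rho(x),\rho(y)\ge R-0.01$, then $\dist(x,y)>R$.
\end{lemma}
\begin{proof}
The closed disk of radius $a$ around $c_t$ lies in $t$ and touches the midpoints of the four long sides. The rest of $t$ has four components, each containing one short side. If such components of two tiles meet, then their short sides are equal or share an endpoint, so they lie on the same wall. This proves the first claim. The segment $xy$ contains a point with $\rho\le a$, and $\rho$ is $1$-Lipschitz. So its length is at least $2(R-0.01-a)>R$.
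\end{proof}

\begin{lemma}\label{lem:own}
Every tile can be assigned two of its short sides so that all assigned sides lie on different walls.
\end{lemma}
\begin{proof}
Fix a center $o$. Call a side of a tile $t$ \emph{hidden} if its line separates $o$ from $t$.

Put $c_t$ at the origin of the Beltrami--Klein model. The lines of the sides are chords at Euclidean distance $\tanh a$ or $\tanh R$ from the origin, and both numbers exceed $\cos\frac\pi4$. The normals of two non-consecutive sides form an angle of at least $\frac\pi2$, so the caps cut off by their chords are disjoint. Therefore $t$ has at most two hidden sides, and if it has two, they are consecutive.

It follows that $t$ has two short sides $\sigma$ such that neither $\sigma$ nor its two neighbors are hidden. Assign these to $t$. The neighbors of such a side $\sigma$ are perpendicular to its wall. So the orthogonal projection of $o$ to the wall lies in the relative interior of $\sigma$, and $t$ is on the same side of the wall as $o$. Hence the wall determines $\sigma$ and $t$.
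\end{proof}

\subsection{Grids in the tiling}

Let $\Gamma$ be the plane graph whose vertices are the tiles and whose edges join tiles with a common side. All its degrees are $8$ and all its faces are quadrilaterals, whatever the value of $R$. Two edges at a tile are \emph{opposite} if they cross opposite sides.

\begin{lemma}\label{lem:grid}
The graph $\Gamma$ has an induced subgraph $H$ with $2^{\Oh(g)}$ vertices that is a subdivision of the $g\times g$ grid. Every grid edge is subdivided at least once. At every branch vertex, the row edges belong to one pair of opposite edges and the column edges to another.
\end{lemma}
\begin{proof}
The graph $\Gamma$ has the following standard description by nested cycles. The cycle $C_0$ bounds a face. Each vertex of $C_i$ receives as many \emph{children} as it needs to reach degree $8$. The cycle $C_{i+1}$ visits these children in order, with one extra vertex between any two consecutive children of the same parent. Thus $5|C_i|\le|C_{i+1}|\le11|C_i|$. A vertex with a parent has five children. The edge to its third child is opposite to the edge to its parent, and the edges to its first and fifth child are opposite to each other.

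Take $g$ vertices of $C_g$ that have parents, in cyclic order. From the $i$-th of them, repeatedly move to the third child, and let $b_{i,j}$ be the vertex reached on $C_{g+2j}$, for $j\in[g]$. These are the branch vertices. Join $b_{i,j}$ to $b_{i,j+1}$ through its third child. Join $b_{i,j}$ to $b_{i+1,j}$ by going to its fifth child and then along $C_{g+2j+1}$ to the first child of $b_{i+1,j}$.

On $C_{g+2j}$ we use only branch vertices. Second and fourth children of branch vertices are never used, and neither are the extra vertices next to a third child. Every vertex has at most one parent. Hence the subgraph is induced.
\end{proof}

Fix an instance of \GT. Orient the paths of $H$ from $b_{i,j}$ to $b_{i+1,j}$ (rows) and from $b_{i,j}$ to $b_{i,j+1}$ (columns).

Suppose that for each $t\in V(H)$ and each incident edge $e$ of $H$ we have a unit vector $u(t,e)$ at $c_t$. We call these vectors \emph{admissible} if two conditions hold.
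\begin{itemize}
\item At a subdivision vertex, the two vectors are distinct.
\item At a branch vertex, there are linearly independent $u,u'$ such that the outgoing and incoming row edges have vectors $u$ and $-u$, and the outgoing and incoming column edges have vectors $u'$ and $-u'$, as far as these edges exist.
\end{itemize}
The \emph{value} of a tangent vector $v$ at $c_t$ is $\langle u(t,e),v\rangle$ on an outgoing edge $e$, and $-\langle u(t,e),v\rangle$ on an incoming edge $e$.

\begin{lemma}\label{lem:values}
For admissible vectors, there are sets $W_t$ of at most $N^2$ tangent vectors at $c_t$, with all values in $[N]$, such that the following holds. The instance is solvable if and only if one can choose $v_t\in W_t$ for all $t\in V(H)$ so that on every edge, the value at the head is at most the value at the tail.
\end{lemma}
\begin{proof}
At $b_{i,j}$, take the vectors $v$ with $(\langle u,v\rangle,\langle u',v\rangle)\in S_{i,j}$. Their values are $x$ on the row edges and $y$ on the column edges, for $(x,y)\in S_{i,j}$. At a subdivision vertex with incoming vector $u_1$ and outgoing vector $u_2$, take $x(u_2-u_1)/(1-\langle u_1,u_2\rangle)$ for $x\in[N]$. This vector has the value $x$ on both edges. So each path of $H$ enforces exactly one inequality of the instance.
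\end{proof}

\subsection{The reduction}

For each edge $e=(t,t')$ of $H$, choose a \emph{contact point} $q_e$ on the common side at distance exactly $R$ from $c_t$ and $c_{t'}$. On a short side this is the midpoint. A long side has two such points in its relative interior, since its midpoint is closer than $R$ and its endpoints are farther. At a branch vertex, choose the contact points on opposite sides symmetrically about the center. No two branch vertices are adjacent, so these choices do not interfere.

Let $u(t,e)$ point from $c_t$ to $q_e$. These vectors are admissible. Since $q_e$ lies in only two tiles, it has distance more than $R$ from all other centers.

Choose a small $\eta>0$ and then a much smaller $\lambda>0$. The graph $G$ has three kinds of vertices. The last two kinds are called \emph{clients}.
\begin{itemize}
\item The \emph{cloud} of $t\in V(H)$ consists of the points $c_t+\lambda v$ for $v\in W_t$. It is a clique.
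\item Each $t\in V(H)$ has two \emph{guards}, one for each side assigned by Lemma~\ref{lem:own}. The guard lies on the segment from $c_t$ to the midpoint of that side, at distance $\eta$ from the midpoint.
\item Each edge $e=(t,t')$ has $N-1$ \emph{testers}. Let $\nu$ and $\nu'$ be the distinct unit vectors at $q_e$ pointing to $c_t$ and $c_{t'}$, and let $z=(\nu'-\nu)/(1-\langle\nu,\nu'\rangle)$. The testers are the points $q_e+\lambda(j+\frac12)z$ for $j\in[N-1]$.
\end{itemize}

A guard of $t$ has distance $R-\eta$ from $c_t$ and $R+\eta$ from the center across the short side. For small $\eta$, it has distance more than $R$ from all other centers. So for small $\lambda$, it is adjacent to the whole cloud of $t$ and to no other cloud.

The testers of $e$ can only be adjacent to the clouds of $t$ and $t'$. We have $\langle\nu,z\rangle=-1$ and $\langle\nu',z\rangle=1$. By~\eqref{eq:var}, tester $j$ is adjacent to a point of the cloud of $t$ with value $y$ on $e$ if and only if $y>j$. It is adjacent to a point of the cloud of $t'$ with value $x$ on $e$ if and only if $x\le j$. Consequently,
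\begin{equation}\label{eq:test}
\text{the two points dominate all testers of $e$}\iff x\le y.
\end{equation}
Finally, every client has $\rho\ge R-0.01$ for small $\eta$ and $\lambda$. By Lemma~\ref{lem:zones}, clients in different zones are not adjacent.

All margins and vectors used here come from the shape of a single tile and are algebraic functions of $e^R$. So $\eta=e^{-\Oh(R)}$ and $\lambda=e^{-\Oh(R)}N^{-2}$ suffice.

\begin{lemma}\label{lem:equiv}
The graph $G$ has a dominating set of size at most $k=|V(H)|$ if and only if the instance is solvable.
\end{lemma}
\begin{proof}
If the instance is solvable, take the cloud points given by Lemma~\ref{lem:values}. They dominate all clouds and guards, and by~\eqref{eq:test} all testers.

Conversely, let $D$ be a dominating set with $|D|\le k$. Let $Z_t$ consist of the cloud of $t$ and all clients in the zones of the two guards of $t$. By Lemmas~\ref{lem:zones} and~\ref{lem:own}, all guards lie in different zones, so the sets $Z_t$ are disjoint. The closed neighborhoods of both guards of $t$ lie in $Z_t$. Hence $D$ consists of exactly one vertex from each $Z_t$, and this vertex dominates both guards. A client cannot do so, since the guards lie in different zones. So $D$ consists of one point from each cloud. By~\eqref{eq:test} and Lemma~\ref{lem:values}, the instance is solvable.
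\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The number $n\in2^{\Oh(g)}N^2$ of vertices does not depend on the radius, so we can carry out the construction with $r=r(n)$. Since $k\in2^{\Oh(g)}$, this is a parameterized reduction. An $f(k)n^{o(\log k)}$ algorithm would solve \GT{} in $f'(g)N^{o(g)}$ time. An $n^{o(\log n)}$ algorithm would solve instances with $N\in2^{\Oh(g)}$ in $2^{o(g^2)}$ time.
\end{proof}

\section{Dominating set in dimension three}\label{sec:three}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
It suffices to consider $d=3$. Take a 3-CNF formula with three literals per clause and $M$ variables and clauses in total, where $M$ is large. Under ETH, satisfiability cannot be decided in $2^{o(M)}$ time~\cite{IPZ}. We build a graph with $M\le n\le8M$ vertices. Let $\delta=e^{-R}$, so that $\delta\le M^{-4}$.

We use the hyperboloid model with origin $o$. A vector $w\in\mathbb R^3$ stands for the point $(\sqrt{1+|w|^2},w)$. We also use polar coordinates around $o$, with the directions
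\[
\nu^\pm(\alpha,\beta)=\Big(\delta\alpha,\ \delta\beta,\ \pm\sqrt{1-\delta^2(\alpha^2+\beta^2)}\Big).
\]
Give the two literals of the $i$-th variable the positions $10i$ and $10i+2$. Index the three literals of each clause by $e\in\{-1,0,1\}$. Let $\gamma_0=2$ and $\gamma_{\pm1}=4$. The vertices are as follows.
\begin{itemize}
\item The literal with position $p$ has a \emph{site} in direction $\nu^+(2p,0)$ at distance $R+\delta^2p^2$ from $o$. The two sites of a variable form a \emph{group}.
\item Clause $j$ has a group of three sites. With $q=10j+e$, its site $e$ lies in direction $\nu^-(0,2q)$ at distance $R+\delta^2(q^2-\gamma_e)$.
\item Each group has two \emph{guards} at distance $2R-1$ from $o$. Their directions are $\nu^+(20i+2,\pm1)$ for variable $i$, and $\nu^-(\pm1,20j)$ for clause $j$.
\item For each clause $j$ and each index $e$, there is a \emph{tester} $w=\big(\delta x,\ \delta y,\ \delta^2(z+\frac{y^2-x^2}2)\big)$. Here $x$ is the position of the $e$-th literal of the clause, $y=10j-e$, and $z=\frac52$ for $e=0$ while $z=\frac12$ for $e=\pm1$.
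\end{itemize}

\emph{Testers.} For a site $s$ in direction $\nu$ at distance $R+b$, we have
\[
\cosh\dist(s,w)=\cosh(R+b)\sqrt{1+|w|^2}-\sinh(R+b)\langle w,\nu\rangle.
\]
The numbers $b$, $|w|^2$, and $\langle w,\nu\rangle$ are $\Oh(\delta^2M^2)$, and $1-\tanh R\in\Oh(\delta^2)$. Therefore
\[
\frac{\cosh\dist(s,w)}{\cosh R}=1+b+\frac{|w|^2}2-\langle w,\nu\rangle+\Oh(\delta^4M^4)=1+\delta^2E+\Oh(\delta^4M^4),
\]
where $E=(x-p)^2-z$ for the literal site with position $p$, and $E=(y-q)^2-\gamma_{e'}+z$ for the clause site with $q=10j'+e'$. In both cases $|E|\ge\frac12$. So the site and the tester are adjacent if and only if $E<0$.

Among literal sites, this holds only for $p=x$. It fails for the sites of clauses $j'\ne j$. For $j'=j$ we have $E=(e+e')^2-\gamma_{e'}+z$, which is $\frac12$ for $e'=e$ and negative for $e'\ne e$. Thus the sites adjacent to tester $(j,e)$ are the site of its literal and the two sites of clause $j$ other than $e$.

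\emph{Guards.} Consider two directions $\nu^\pm$ of the same sign whose parameters $(\alpha,\beta)$ have Euclidean distance $\tau$. Their angle $\theta$ satisfies $1-\cos\theta=(1+o(1))\delta^2\tau^2/2$. For a site and a guard in such directions, \eqref{eq:cos} gives
\[
\frac{\cosh\dist}{\cosh R}=(1+o(1))\,\frac{1+\tau^2/4}{\exp(1)}.
\]
This is less than $1$ within a group, where $\tau^2\le5$. It is more than $1$ for different groups, where $\tau\ge18$. Two guards of the same sign have $\tau\ge2$, and so their distance is at least $2R-\Oh(1)$. A guard has distance more than $R$ from all sites and guards of the opposite sign. The same holds for testers, which lie within distance $1$ of $o$. So the neighborhood of a guard is exactly its group. Moreover, \eqref{eq:cos} shows that each group has diameter $\Oh(1)$ and is a clique.

\emph{Equivalence.} A dominating set of size at most $M$ has exactly one vertex among each group and its two guards. This vertex dominates both guards, so it is a site. The set therefore selects one literal of each variable and one index $e$ of each clause. Any such selection dominates all sites and guards, and all testers of the clause except the one with the selected index. That tester is dominated if and only if its literal is selected. Hence there is a dominating set of size at most $M$ if and only if the formula is satisfiable.
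\end{proof}

\section{Balanced separators in higher dimensions}\label{sec:sep}

The next lemma holds for all $d\ge2$. Cones have apex $o$, and a cone of half-angle at least $\pi$ is the whole space.

\begin{lemma}\label{lem:cliques}
Given a point $o$ and a set of balls of radii at least $1$ in $\Hyp^d$, one can partition the balls in polynomial time into cliques, each with an integer \emph{level} $t\ge0$. There are $\Oh(e^{(d-1)t})$ cliques of level $t$, and each of them lies in a cone of half-angle $\Oh(e^{-t})$.
\end{lemma}
\begin{proof}
Each ball $B$ contains a unit ball that contains the point of $B$ nearest to $o$. Let $y_B$ be the center of this unit ball. Take a maximal set $Y$ of points $y_B$ with pairwise distance more than $1$. Assign each ball $B$ to a point $y\in Y$ with $\dist(y,y_B)\le1$. Then $y\in B$, so the balls assigned to $y$ form a clique. Give it the level $t=\lfloor\dist(o,y)\rfloor$.

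The bound on the number of cliques follows by comparing volumes. A ball assigned to $y$ has $\dist(o,B)\ge\dist(o,y)-2\ge t-2$. For $t\ge3$, it thus lies in a cone of half-angle $\pi e^{2-t}$ that contains $y$. So the whole clique lies in the cone of half-angle $2\pi e^{2-t}$ around $y$.
\end{proof}

A uniformly random hyperplane through $o$ meets a set that avoids $o$ and lies in a cone of half-angle $\varphi$ with probability $\Oh(\varphi)$. So it meets a clique of level $t$ with probability $\Oh(e^{-t})$. Whether it meets a given ball is decided by two linear inequalities in its unit normal. Hence we can list in polynomial time all sets of balls met by such a hyperplane, and pick a hyperplane that is at least as good as a random one.

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
Let $o$ be a centerpoint of the centers, and apply Lemma~\ref{lem:cliques}. Remove all cliques met by a random hyperplane through $o$. Each remaining component lies on one open side of the hyperplane, so it has at most $\frac d{d+1}n$ vertices.

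Let the weight of a clique $C$ be $\log(|C|+1)$, and let $T=\lceil\log n/(d-1)\rceil$. For $t\le T$, let $m_t\in\Theta(e^{(d-1)t})$ bound the number of cliques of level $t$. By concavity, their total weight is at most
\[
m_t\log(1+n/m_t)\in\Oh\big(e^{(d-1)t}(1+T-t)\big).
\]
The cliques of level more than $T$ have total weight at most $n$. Since $d\ge3$, the expected weight of the removed cliques is
\[
\Oh\Big(\sum_{t\le T}e^{(d-2)t}(1+T-t)+ne^{-T}\Big)=\Oh\big(n^{1-1/(d-1)}\big).
\]

For \IS, we proceed as in~\cite{BBKMZ}. Try all $\prod_i(|C_i|+1)$ ways to select at most one vertex from each removed clique. For each independent selection, delete its neighbors and recurse on both sides of the hyperplane. The exponents on the levels of the recursion form a geometric series, so the running time is $2^{\Oh(n^{1-1/(d-1)})}$.

For the lower bound we use horospheres, as in~\cite{KB}. In the half-space model, two points at height $1$ have hyperbolic distance at most $2r$ if and only if their Euclidean distance is at most $2\sinh r$. After scaling, every unit ball graph in $\mathbb R^{d-1}$ is therefore a uniform ball graph of radius $r$ in $\Hyp^d$, for every $r$. Under ETH, \IS{} in unit ball graphs in $\mathbb R^{d-1}$ has no $2^{o(n^{1-1/(d-1)})}$ algorithm for $d\ge3$~\cite{BBKMZ}.
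\end{proof}

\section{Independent set approximation}\label{sec:approx}

We use two results of~\cite{BHKWW}. First, in a hyperbolic uniform disk graph, the neighborhood of a disk farthest from the origin can be covered by three cliques. Second, an independent set of size $k$ can be found in $n^{\Oh(1+\frac1r\log k)}$ time if one exists.

Repeatedly remove a farthest disk together with its remaining neighbors. This partitions the graph into \emph{groups}, and we call the chosen disk the \emph{leader} of its group. The leaders are pairwise disjoint. Every disk of a group meets its leader, and every group has independence number at most $3$. These properties persist when we delete whole groups or disks that are not leaders.

\begin{lemma}\label{lem:groups}
Given $k\ge2$ groups with $r\ge1$, one can delete in polynomial time a set of disks with independence number $\Oh(\log k)$ so that the rest splits into two collections of at most $\frac23k$ groups each, with no edges between the collections.
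\end{lemma}
\begin{proof}
Let $o$ be a centerpoint of the centers of the leaders. Apply Lemma~\ref{lem:cliques} to all disks, and let $T=\lceil\log k\rceil$. Call a clique and its disks \emph{near} if its level is at most $T$, and \emph{far} otherwise. Take a random line through $o$. A group is \emph{bad} if the line meets its leader or one of its far disks.

Delete all bad groups and all disks that meet the line. The remaining disks of each group lie on the same side as its leader, which gives the required split. The deleted set has independence number at most the number of near cliques met by the line plus three times the number of bad groups.

In expectation, the line meets $\Oh(\sum_{t\le T}e^te^{-t})=\Oh(T)$ near cliques. Now consider a group whose leader lies in a clique of level $t$. Each far disk of the group meets the leader and lies in a cone of half-angle $\Oh(e^{-T})$. So the leader and all these disks lie in a cone of half-angle $\Oh(e^{-t}+e^{-T})$, and the group is bad with probability $\Oh(e^{-t}+e^{-T})$. Different leaders lie in different cliques. Hence the expected number of bad groups is $\Oh(T+ke^{-T})=\Oh(T)$. We choose the line that minimizes the bound from the previous paragraph.
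\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Apply Lemma~\ref{lem:groups} recursively until every collection has at most $k_0$ groups. A step on $k>k_0$ groups costs a fixed maximum independent set $\Oh(\log k)$ vertices. We charge $\Oh(\frac{\log k}k)$ to each of these groups. As $k$ decreases geometrically, a group is charged $\Oh(\frac{\log k_0}{k_0})$ in total, which is at most $\eps$ for a suitable $k_0\in\Oh(\eps^{-2})$.

The leaders are independent, so the number of groups is at most the optimum. We therefore lose at most an $\eps$ fraction of it. Each final collection has independence number at most $3k_0$, and we solve it exactly in $n^{\Oh(1+\frac1r\log\frac1\eps)}$ time. The union of these solutions is independent.

For the lower bound, we adapt the reduction of Section~\ref{sec:lower}; this is a variant of the one in~\cite{KB}. Use the tiling by \emph{regular} right-angled octagons, whose inradius $a$ satisfies $\tanh^2a=\cos\frac\pi4$, so that $a\approx1.22$. The centers of adjacent tiles have distance $2a$. All other pairs of centers are farther apart, because their inscribed disks are disjoint.

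Let $u(t,e)$ point to the center of the other endpoint of $e$. These vectors are admissible. Use only the clouds $\{c_t-\lambda v:v\in W_t\}$ for $t\in V(H)$, with a small $\lambda>0$ and the radius $r=a-\lambda/4$. Each cloud is a clique. Since $H$ is induced, two clouds can only be adjacent along an edge of $H$.

On such an edge, consider points with value $y$ at the tail and $x$ at the head. By~\eqref{eq:var}, their distance is $2a+\lambda(y-x)+\Oh(\lambda^2N^2)$. For small $\lambda$, they are non-adjacent if and only if $x\le y$. By Lemma~\ref{lem:values}, there is an independent set of size $k=|V(H)|$ if and only if the instance is solvable. An approximation scheme decides this with $\eps=\frac1{2k}=2^{-\Oh(g)}$, and both lower bounds follow.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

\paragraph*{Summary.}
A growing radius has three different effects in hyperbolic uniform ball graphs. It makes \IS{} easier in the plane, as shown in~\cite{BHKWW}. It has no effect on \DS{} in the plane or on \IS{} in higher dimensions. It makes \DS{} harder in higher dimensions. We also determined the best exponent for approximating \IS{} in the plane at constant radius.

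\paragraph*{Future directions.}
We have not determined the complexity of \DS{} in $\Hyp^d$ for $d\ge3$ and radii between a constant and $\log n$. The exponent must pass from $n^{1-1/(d-1)}$ to $n$ in this range.

Second, Lemma~\ref{lem:iso} uses that the solution has minimum cardinality and that its vertices can be exchanged freely. Does a version of it hold for \textsc{Connected Dominating Set} or \textsc{Steiner Tree}?

Finally, our algorithms need the geometric representation, and we have not touched the question of~\cite{BHKWW} about hyperbolic surfaces of higher genus.

\end{document}
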